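\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.9in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hW}{\widehat{W}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Simple lifts of hyperbolically random curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The simple lifting degree of a closed geodesic on a finite-area hyperbolic surface $X$ is the least degree of a cover in which it has a simple elevation. We prove the following.
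\begin{enumerate}
\item When $X$ has cusps, the simple lifting degree of asymptotically almost every closed geodesic is \emph{exactly} the largest number of turns it makes about a cusp in one excursion, rounded up to an integer (to an odd integer, if there is only one cusp).
\item For a random geodesic of length $T$ on such a surface, the degree divided by $T$ converges in law to an explicit Fr\'echet distribution.
\item When $X$ is closed, convergence to a geodesic current forces the degree to be sublinear in the length if and only if the current gives no mass to any set of pairwise crossing geodesics.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\Gamma\backslash\bH$ be an orientable hyperbolic surface of finite area, and let $\gamma$ be a closed geodesic on $X$, of length $\ell(\gamma)$. By a theorem of Scott \cite{Sco}, some finite cover of $X$ contains a simple closed geodesic lying over $\gamma$. The least degree of such a cover is the \emph{simple lifting degree} $\deg(\gamma)$.

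On a compact surface, Patel \cite{Pat} bounds $\deg(\gamma)$ linearly in $\ell(\gamma)$, and there are linear bounds in the self-intersection number as well \cite{AGPS,NR}. Gaster \cite{Gas} shows that these orders are attained by curves which spiral into an annulus and come back out on the same side. For random words of length $n$, Aougab--Gaster \cite{AG}, improving on Gupta--Kapovich \cite{GK}, place the degree between constant multiples of $n/\log n$ and $n$. Spiraling explains only a degree of order $\log n$ for those curves, and they ask what else makes the degree large.

To our knowledge, the exact value of $\deg(\gamma)$ has been known only for special families. We compute it for almost every closed geodesic on every surface with cusps, when geodesics are ordered by hyperbolic length. On closed surfaces, we determine which limiting distributions are compatible with linear growth.

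\subsection{Surfaces with cusps}

Suppose that $X$ has $p\ge1$ cusps. Place a cusp at $\infty$ in the upper half-plane, with stabilizer generated by $z\mapsto z+1$. The \emph{winding} of a geodesic about $\infty$ is the Euclidean distance between its endpoints. Let $W(\gamma)$ be the largest winding of a lift of $\gamma$, over all cusps, and put
\[
\hW(\gamma)=\begin{cases}\text{the least integer}\ \ge W(\gamma)&\text{if }p\ge2,\\ \text{the least odd integer}\ \ge W(\gamma)&\text{if }p=1.\end{cases}
\]
Gaster's spiraling obstruction, together with a parity count, gives $\deg(\gamma)\ge\hW(\gamma)$; see Lemma \ref{lem:clique}. This bound involves a single excursion of $\gamma$. Our main result is that the rest of the curve almost never costs even one more sheet.

\begin{theorem}\label{thm:exact}
Let $X$ be a finite-area hyperbolic surface with at least one cusp, and let $\mathcal G_L$ be the set of primitive closed geodesics of length at most $L$. Then
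\[
\frac{\#\{\gamma\in\mathcal G_L:\deg(\gamma)=\hW(\gamma)\}}{\#\mathcal G_L}\xrightarrow[L\to\infty]{}1 .
\]
\end{theorem}

The formula also holds for the curves called hyperbolically random in \cite{AG}. Choose a unit tangent vector according to the Liouville probability measure $\bP_X$, follow the geodesic flow for time $T$, and return to the starting point by a shortest path. Let $\gamma_T$ be the closed geodesic homotopic to this loop. It exists with probability tending to $1$.

\begin{theorem}\label{thm:flow}
If $X$ has $p\ge 1$ cusps, then $\bP_X[\deg(\gamma_T)=\hW(\gamma_T)]\to1$ as $T\to\infty$. Moreover, for every $x>0$,
\[
\bP_X\big[\deg(\gamma_T)\le xT\big]\xrightarrow[T\to\infty]{}\exp\Big(-\frac{p}{\pi^2|\chi(X)|\,x}\Big).
\]
\end{theorem}

Fr\'echet laws for the largest excursion are known \cite{Gal,Pol,JKS}, and we rederive the one we need in order to fix its constant. The new assertion is the equality $\deg=\hW$. The standard construction of a simple lift \cite{Sta} uses one sheet for each letter of the curve, which here means about $T\log T$ sheets. So even the order of magnitude of $\deg(\gamma_T)$ requires a different construction.

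\subsection{Closed surfaces}

Spiraling produces many lifts of $\gamma$ that cross one another. Call a Borel set of geodesics in $\bH$ a \emph{clique} if any two distinct members cross; a single geodesic is a clique. Every geodesic current splits as $\mu=\mu^\times+\mu^0$, where $\mu^\times$ is concentrated on countably many cliques and $\mu^0$ vanishes on all cliques. Say that primitive closed geodesics $\gamma_n$ \emph{equidistribute to} $\mu$ if $\ell(\gamma_n)\to\infty$ and $\gamma_n/\ell(\gamma_n)\to\mu$.

\begin{theorem}\label{thm:closed}
Let $X$ be closed, and let $\mu$ be a geodesic current of length $1$.
\begin{enumerate}
\item There is $C=C(X)$ so that every sequence equidistributing to $\mu$ satisfies
\[\limsup_{n\to\infty}\frac{\deg(\gamma_n)}{\ell(\gamma_n)}\le C\,\ell(\mu^\times).\]
\item If $\mu^\times\ne0$, some sequence equidistributing to $\mu$ has $\liminf\deg(\gamma_n)/\ell(\gamma_n)>0$.
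\end{enumerate}
Thus equidistribution to $\mu$ forces $\deg(\gamma_n)=o(\ell(\gamma_n))$ if and only if every clique is $\mu$-null.
\end{theorem}

The theorem gives no rate, but it also assumes no randomness and no rate of equidistribution.

\begin{corollary}\label{cor:entropy}
Let $X$ be closed. If $\gamma_n$ equidistribute to an ergodic current of positive entropy, or to a current absolutely continuous with respect to a product of non-atomic measures, then $\deg(\gamma_n)=o(\ell(\gamma_n))$.
\end{corollary}

This applies to every sequence equidistributing to the Liouville current. The currents with $\mu^\times\ne0$ include all those with atoms, which account for Gaster's curves. There are also non-atomic ones, coming from Sturmian words. They yield explicit curves of linear degree that contain no high powers; see Example \ref{ex:sturm}.

\subsection{Questions}

A curve of length $L$ which spirals about a systole has degree at least $L/\mathrm{sys}(X)-O(1)$.

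\begin{question}
If $X$ is closed, is $\max_{\gamma\in\mathcal G_L}\deg(\gamma)$ asymptotic to $L/\mathrm{sys}(X)$?
\end{question}

Our proof of Theorem \ref{thm:exact} uses a gap between the two deepest excursions. Such a gap need not be present in arithmetic families.

\begin{question}
How does $\deg(\gamma)$ behave for the closed geodesics of a given large discriminant on a congruence cover of the modular surface?
\end{question}

\subsection{Outline of strategy and tools}

For Theorems \ref{thm:exact} and \ref{thm:flow} we build the cover out of ideal triangles. Remove the deepest excursion from $\gamma$, and lay the remaining arc along a string of triangles. We shrink this surface in three ways, always keeping the arc embedded.
\begin{itemize}
\item Long parallel subarcs which do not cross are made to share triangles.
\item Excursions of different depths are nested inside one another.
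\item The few long nests that remain are made to share sheets.
\end{itemize}
The result has little boundary, and its number of sheets is essentially the \emph{second} largest winding. We use the spare sheets to complete it to a cover of degree exactly $\hW(\gamma)$, totally ramified over the relevant cusp. The deepest excursion is then restored as a horocyclic arc. The topology is in Section \ref{sec:partial}, the probability in Section \ref{sec:runs}, and the two are combined in Section \ref{sec:cusps}.

Theorem \ref{thm:closed} is proved in Section \ref{sec:closed}. There we glue $\gamma$ to itself across short orthogeodesics. A Vitali covering argument shows that the gluing can be continued until only cliques are left.

Our partial covers are thickened Stallings graphs \cite{Sta}. Building a small surface by matching long subwords is an idea we take from Calegari--Walker \cite{CW}, and the shadows in Section \ref{sec:closed} are a variant of Basmajian's \cite{Bas}.

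\section{Preliminaries}

The letters $c$ and $C$, and all implied constants, depend only on $X$ unless we say otherwise.

\subsection{Lifts and cliques}

The degree $\deg(\gamma)$ is the least index of a subgroup $\Gamma'<\Gamma$ such that a given lift $A\subset\bH$ of $\gamma$ is crossed by none of its $\Gamma'$-translates. By conjugation, the choice of $A$ does not matter. In the covers we construct, the simple curve maps to $\gamma$ with degree one. So our results also hold if elevations are replaced by lifts in the definition.

The next lemma is a form of the obstruction in \cite{Gas,AG}; compare \cite[Lemma 2.2]{Sim} for the modular surface.

\begin{lemma}\label{lem:clique}
If $k$ lifts of $\gamma$ cross pairwise, then $\deg(\gamma)\ge k$. If $X$ has cusps, then $\deg(\gamma)\ge\hW(\gamma)$.
\end{lemma}

\begin{proof}
If $gA$ crosses $hA$, then $g\Gamma'\ne h\Gamma'$. This proves the first claim. Now let $A$ realize $W=W(\gamma)$, and let $u(z)=z+1$. The lifts $u^jA$ with $0\le j<\lceil W\rceil$ cross pairwise, so $[\Gamma:\Gamma']\ge\lceil W\rceil$. If equality holds, $u$ acts on $\Gamma/\Gamma'$ as a single cycle. When $p=1$, $u$ is a product of commutators, so this cycle has odd length.
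\end{proof}

\subsection{Cutting sequences}

When $X$ has cusps, fix a geodesic ideal triangulation. Let $q_i$ be the number of corners at the $i$th cusp, and let $q=\max q_i$.

A \emph{path} is a sequence of adjacent triangles, each entered through one side and left through another. Its \emph{length} is the number of triangles. In each triangle it \emph{turns}, by cutting off a corner on its left or on its right. A geodesic determines a path, its \emph{cutting sequence}, and a closed geodesic is determined by its cyclic cutting sequence. A \emph{run} is a maximal string of turns to the same side, and an \emph{inflection} is an edge between two runs. The \emph{extension} of a run is obtained by adding one triangle at each end. For the Farey triangulation, the lengths of runs are partial quotients \cite{Ser}.

All the turns in a run are made about one ideal vertex. If the run has length $a$ and this vertex lies over cusp $i$, the winding about it is $a/q_i+O(1)$. About an ideal vertex with no run, the winding is $O(1)$.

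\subsection{Geodesic currents}\label{subsec:currents}

Let $X$ be closed. A geodesic current is a $\Gamma$-invariant Radon measure on the space of unoriented geodesics of $\bH$ \cite{Bon}. Currents $\mu$ of length $1$ correspond homeomorphically to probability measures $m$ on $T^1X$ that are invariant under the geodesic flow and under the flip $\iota(v)=-v$.

Among the $\Gamma$-invariant countable unions of cliques, choose one, $\cN$, whose set of tangent vectors has maximal $m$-measure. We denote that subset of $T^1X$ by $\cN$ too. Then $\mu^\times=\mu|_{\cN}$ and $\ell(\mu^\times)=m(\cN)$. Two geodesics are \emph{ultraparallel} if they are at positive distance.

\begin{lemma}\label{lem:support}
Let $\nu\le m$ be a measure. Suppose there is $\epsilon>0$ so that no two vectors at distance less than $\epsilon$ in the lift of its support to $T^1\bH$ span ultraparallel geodesics. Then $\nu$ is concentrated on $\cN$.
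\end{lemma}

\begin{proof}
Cover the lifted support by countably many small compact pieces. The geodesics through one piece form a compact set $E\subset I\times J$, where $I,J$ are disjoint arcs of $\partial\bH$. No two of them are ultraparallel, so $E$ is a monotone relation between $I$ and $J$. Hence only countably many ideal points are endpoints of two members of $E$, and the members avoiding these points form a clique.

By Poincar\'e recurrence, the geodesics with a given endpoint form a $\mu$-null set, apart from at most one lift of a closed geodesic. So $E$ is a countable union of cliques and a null set, and $\mu(E\setminus\cN)=0$.
\end{proof}

\subsection{Convex cores}

Every closed surface of genus at least $2$ has a \emph{standard metric}, for which $\Gamma$ lies in the reflection group of the regular right-angled pentagon \cite{Sco}. The following estimate is due to Patel \cite[proof of Theorem 7.1]{Pat}.

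\begin{theorem}\label{thm:patel}
Let $X$ be closed with its standard metric, and let $H<\Gamma$ be a nontrivial finitely generated subgroup of infinite index. If the convex core of $H\backslash\bH$ has area $a$ and boundary length $b$, then its map to $X$ lifts to an embedding in a cover of degree at most $C(a+b)$.
\end{theorem}

We recall the reason. Intersect all half-planes of the tiling whose interiors contain the convex hull of the limit set of $H$. The result is a convex union of pentagons within bounded distance of the hull, so it has $O(a+b)$ pentagons modulo $H$. The reflections in its sides, together with $H$, generate a subgroup of that index in the reflection group. One intersects this subgroup with $\Gamma$.

\section{Partial covers}\label{sec:partial}

In Sections \ref{sec:partial}--\ref{sec:cusps}, $X$ has cusps. A \emph{partial cover} $\Lambda$ is a finite collection of copies of the triangles of $X$, with some sides glued in pairs as they are in $X$. It need not be connected. The unglued sides are \emph{free}, and $f(\Lambda)$ is their number. Let $\mult(\Lambda)$ be the largest number of copies of one triangle.

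A \emph{fan} is a maximal chain of corners about an ideal vertex, joined across glued sides. It either closes up or ends on free sides. Call $\Lambda$ \emph{open} if no fan closes up. For instance, a finite union of triangles in $\bH$ is an open partial cover.

Finite paths $c_1,\dots,c_s$ \emph{fit} in $\Lambda$ if they have lifts which can be drawn as disjoint simple arcs ending on $2s$ distinct free sides. Suppose that a path $\alpha$ fits in $\Lambda$. A \emph{corridor} is a path through distinct triangles of $\Lambda$ whose third sides are free and contain no end of $\alpha$.

\begin{lemma}[Splicing]\label{lem:splice}
Suppose that $\alpha$ fits in $\Lambda$, and that $c_1,\dots,c_s$ are corridors with no common triangle which fit in a partial cover $Q$. Delete these corridors and glue in $Q$ along their ends. Then $\alpha$ fits in the resulting partial cover.

The result is open if $\Lambda$ and $Q$ are open and each non-free end of each $c_j$ is continued by an undeleted corridor that turns both left and right.
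\end{lemma}

\begin{proof}
The ends lie on distinct free sides of $Q$, so the gluing is possible. The arc $\alpha$ passes through $c_j$ as a band of parallel strands, and we lay this band along the corresponding arc in $Q$.

A new closed fan would have to cross a seam. But such a fan follows the adjoining corridor only until that corridor turns the other way, and there it ends on a free side.
\end{proof}

\begin{lemma}[Nesting]\label{lem:nest}
Consider runs about one cusp whose lengths are at most $a$ and differ pairwise by more than $q$. Their extensions fit in a string of $a+2$ consecutive triangles about an ideal vertex in $\bH$.
\end{lemma}

\begin{proof}
Index the triangles about a lift of the cusp by $\bZ$. An extended run occupies an interval of indices. It enters and leaves through the sides opposite the vertex, at the two ends of that interval. The interval can be translated by any multiple of $q_i$, so the intervals can be placed in a nested sequence with distinct endpoints. Draw the longer runs closer to the cusp.
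\end{proof}

In a string of triangles about a cusp, only one corner of each triangle is in use. The next lemma puts all three to work.

\begin{lemma}[Sharing]\label{lem:share}
Suppose that $\alpha$ fits in an open partial cover made of $s$ corridors with no common triangle, each turning always to the same side, and $b$ further triangles. Suppose that for each $i$ the corridors about cusp $i$ have total length at most $q_iM$. Then for every odd prime $r>p$, the path $\alpha$ fits in an open partial cover $\Lambda'$ with
\[
\mult(\Lambda')\le M+E,\qquad f(\Lambda')\le E,\qquad\text{where } E=C\big(M/r+r(s+1)+b\big).
\]
\end{lemma}

\begin{proof}
There is a cover of degree $r$ with exactly one cusp over each cusp of $X$. If $p\ge2$, take a cyclic cover sending the peripheral loops to $1,\dots,1,1-p\in\bZ/r$. If $p=1$, let the generators of one handle act on $\bZ/r$ by $x\mapsto-x$ and $x\mapsto x+1$, and let the other handles act trivially.

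Cut this cover along at most $p$ edges, so that some cut ends at each cusp. Attach a new triangle to each resulting free side, and call the result $Q$. The cuts break the $p$ closed fans into at most $2p$ pieces, and the new triangles prolong each piece by a corner at both ends. Call these fans \emph{tracks}. The paths that cut off their corners fit in $Q$ simultaneously. The tracks about cusp $i$ have total length at least $rq_i$, and each has length at most $rq+2$. Also $Q$ is open, $\mult(Q)\le r+2p$, and $f(Q)\le4p$.

Take $\lceil M/r\rceil$ copies of $Q$. Along each corridor, mark successive subcorridors, each a copy of a track not yet used. Before each one, skip between $1$ and $q$ triangles so as to start at the correct corner. Stop when at most $rq+q+3$ triangles remain. The hypothesis on total length ensures that we do not run out of tracks. Now splice the marked subcorridors into the copies of $Q$. Only $O(M/r+r(s+1)+b)$ triangles are undeleted, which gives both bounds.

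It remains to check openness. The fan on the inner side of a corridor has had stretches replaced by entire tracks, so it is still not closed. A fan which crosses a seam on the outer side ends at the free side of the undeleted triangle next to that seam. All other fans lie in $Q$ or in the old partial cover.
\end{proof}

\begin{lemma}[Completion]\label{lem:complete}
Let $\Lambda$ be a nonempty open partial cover and $i$ a cusp of $X$. Let $d\ge\mult(\Lambda)+Cf(\Lambda)$, with $d$ odd if $p=1$. Then $\Lambda$ extends to a cover of degree exactly $d$ with only one cusp over $i$.
\end{lemma}

\begin{proof}
Write $f=f(\Lambda)\ge1$. To each free side attach a copy of the tree of triangles within $q$ steps beyond it in $\bH$. The numbers of copies of different triangles differ by $O(f)$. Equalize them by adding isolated triangles, and glue the remaining free sides in any way compatible with $X$. We obtain a possibly disconnected cover of degree $\mult(\Lambda)+O(f)$. Each of its cusps contains a corner of a new triangle, so there are $O(f)$ cusps.

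Call an edge \emph{loose} if it was not already glued in $\Lambda$. Every fan of $\Lambda$ is followed by $q$ loose edges. So if $e$ is an edge of $X$ with an end at $i$, every cusp over $i$ is an end of a loose lift of $e$.

To \emph{cross-glue} two loose lifts of $e$, cut along both and reglue them the other way. This does not disturb $\Lambda$. Cusps are the cycles of the permutation sending each corner to the next one, and cross-gluing multiplies this permutation by two transpositions, one for each end of $e$. A transposition joining different cycles merges them.

If $p\ge2$, choose $e$ joining $i$ to a different cusp. Add disjoint copies of $X$ to reach degree $d$. Then cross-glue loose lifts of $e$ at different cusps over $i$, until only one such cusp is left.

If $p=1$, choose $e$ to be homologically nontrivial in the closed surface obtained by filling in the cusp. While some loose lift of $e$ joins different cusps, cross-glue it with $e$ in a new copy of $X$. Each such move adds one sheet and merges those two cusps with the new one. After $O(f)$ moves we have cusps $v_1,\dots,v_k$, where $k=O(f)$, and for each $j$ a loose lift $e_j$ with both ends at $v_j$.

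The class of the simple loop $e$ is primitive. Hence $X$ has a cyclic cover of degree $k+1$ with cusps $u_0,\dots,u_k$, in which a lift of $e$ joins $u_{j-1}$ to $u_j$. Cross-glue that lift with $e_j$, for $j=1,\dots,k$. The $2k$ transpositions join the cycles along the chain $u_0,v_1,u_1,\dots,v_k,u_k$, so a single cusp remains.

The degree is now $\mult(\Lambda)+O(f)$. It is odd, because a surface with one cusp has odd Euler characteristic. Repeating the last move with $k=1$ adds two sheets and keeps a single cusp, so we can reach degree $d$.
\end{proof}

\section{Statistics of runs}\label{sec:runs}

Consider the oriented geodesics of $\bH$ which cross a given edge in a given direction, and change there from left to right turns, or from right to left. In either case their endpoints $(\xi,\eta)$ fill a \emph{box} $I^-\times I^+$. The arcs $I^\pm$ are cut off by opposite sides of the ideal quadrilateral around the edge, so they have disjoint closures.

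Let $\Omega$ be the disjoint union of one box from each of the finitely many $\Gamma$-orbits. Give it the probability measure $\bP$ proportional to $d\xi\,d\eta/(\xi-\eta)^2$. Passing to the next inflection is a measure-preserving map $\sigma$ of $\Omega$. The geodesic flow is a suspension of $\sigma$, so $\sigma$ is ergodic. Let $\tau$ be the mean return time. We will use the following observation repeatedly:
\begin{equation}\label{eq:product}
\text{on each box, $\bP$ is within a constant factor of the product of the angular measures on $I^\pm$.}
\end{equation}

One consequence is that the ergodic components of any power of $\sigma$ are unions of boxes. This is Hopf's argument. For a bounded function of finitely many runs, the forward Birkhoff average on a box depends only on $\eta$, and the backward average only on $\xi$. The two agree almost everywhere, so they are constant on the box.

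Number the runs of $\omega\in\Omega$ so that run $1$ begins at the marked inflection. Let $a_j$ be the length of run $j$, and put $w_j=a_j/q_i$ if it turns about cusp $i$. Let $\cF_j$ be generated by the runs with index at most $j$.

Place the vertex of run $1$ at $\infty$, with stabilizer $z\mapsto z+1$. Then $I^+$ is a half-line. Let $\varphi(\omega)$ be its distance from $\xi$, which is bounded above and below. Given $\cF_0$, the density of $\eta$ is $\varphi/(\eta-\xi)^2$. The event $a_1=a$ confines $\eta$ to an interval of length at most $1$, at distance $a/q_i+O(1)$ from $\xi$. By stationarity,
\begin{equation}\label{eq:tail}
\bP[a_{j+1}=a\mid\cF_j]\le\frac{C}{a^2},\qquad
\bP[w_{j+1}>y\mid\cF_j]=\frac{\varphi\circ\sigma^j}{y+O(1)}\quad\text{as }y\to\infty .
\end{equation}

\begin{lemma}\label{lem:frechet}
Let $M_N=\max_{1\le j\le N}w_j$. Then $\bP[M_N\le xN]\to e^{-\bE\varphi/x}$ for each $x>0$. The same limit holds for every probability measure absolutely continuous with respect to $\bP$. Moreover, $\bE\varphi=\tau p/(\pi^2|\chi(X)|)$.
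\end{lemma}

\begin{proof}
Put $p_j=\bP[w_j>xN\mid\cF_{j-1}]$. By \eqref{eq:tail} and the ergodic theorem, $\prod_{j\le N}(1-p_j)^{-1}$ is bounded and converges almost surely to $e^{\bE\varphi/x}$. Successive conditioning gives
\[
\bE\Big[\mathbf 1_{M_N\le xN}\prod_{j\le N}(1-p_j)^{-1}\Big]=1,
\]
which proves the first claim.

The event $M_N\le xN$ differs from its $\sigma$-translate by a set of measure $o(1)$. So, as in \cite{Eag}, we may replace a density by its Birkhoff averages without changing the limit. These averages converge to $1$ in $L^1$, which proves the second claim.

Finally, $\bP_X$ lifts to $d\xi\,d\eta\,dt/(2\pi^2|\chi(X)|(\xi-\eta)^2)$. Integrate over $0\le\xi<1$ and $|\eta-\xi|>y$. This shows that excursions of winding greater than $y$ occur at rate $1/(\pi^2|\chi(X)|y)$ per unit time in each cusp. By \eqref{eq:tail}, their total rate is asymptotic to $\bE\varphi/(\tau y)$.
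\end{proof}

We now find many subpaths that can share triangles. Given integers $K,h\ge8$, divide the runs $1,2,\dots$ into consecutive \emph{blocks} of $K+2h$ runs. The \emph{core} of a block is the path formed by its middle $K$ runs. To \emph{trim} a block is to remove four runs from each end. Given also $H$ and $R$, a \emph{bundle} is a set of $R$ blocks with the same core such that:
\begin{enumerate}
\item[(i)] in each block, the first $h+4$ and last $h+4$ runs have total length at most $H$;
\item[(ii)] when the trimmed blocks are lifted to $\bH$ so that their cores coincide, these lifts fit in the union of their triangles.
\end{enumerate}

\begin{lemma}\label{lem:bundle}
For each $\theta>0$ there are $K,h,H,R$ with $H\le\theta K$ and $R\ge1/\theta$ so that the following holds. Almost surely, for all large $N$, all but a proportion $\theta$ of the blocks among the first $N$ runs can be partitioned into bundles.
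\end{lemma}

\begin{proof}
Fix $R\ge1/\theta$ and a large integer $B$. Divide each of the arcs $I^\pm$ in $\Omega$ into $B$ cells of equal angular measure, numbered from left to right as seen along the direction of travel. Give each block a label $(x,y)$. Here $x$ is the cell of the backward endpoint at the inflection where the core starts, and $y$ is the cell of the forward endpoint at the inflection where it ends.

The past at the end of the core determines the core and $x$. The future at the start of the core determines the core. Applying \eqref{eq:product} at these two inflections gives
\begin{equation}\label{eq:cells}
\bP[\text{core}=u,\ \text{label}=(x,y)]\le CB^{-2}\,\bP[\text{core}=u].
\end{equation}
The ergodic components of $\sigma^{K+2h}$ are unions of boxes, and a core determines the box where it starts. So \eqref{eq:cells} also holds for the almost sure limiting frequencies among blocks. Likewise, the frequency of any event is at most $C$ times its probability.

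Call a block \emph{good} if it satisfies (i), and if the two end edges of the trimmed block cut off arcs in the interiors of the cells $x$ and $y$. These arcs shrink to points as $h\to\infty$. So by choosing $h$ and then $H$ large, we make the frequency of bad blocks less than $\theta/4$, uniformly in $K$. Choose $K\ge H/\theta$, and then a finite set of cores that accounts for all but $\theta/4$ of the blocks.

Take $R$ good blocks with the same core, the same value of $x-y$, and distinct values of $x$. When lifted as in (ii), they run between disjoint arcs which occur in the same order at both ends. None crosses an end edge of another, and they can be drawn disjointly. So they form a bundle.

Remove such bundles for as long as possible. For each core, the remaining good blocks use fewer than $R$ labels for each of the $2B-1$ values of $x-y$. By \eqref{eq:cells}, those with core in our finite set have total frequency at most $2CR/B$. This is less than $\theta/4$ if $B$ was chosen large enough.
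\end{proof}

\section{Lifting degree in the presence of cusps}\label{sec:cusps}

Fix a sequence $\epsilon_N\to0$ with $\epsilon_NN\to\infty$. Say that a closed geodesic \emph{follows} $\omega\in\Omega$ \emph{up to $N$} if its cutting sequence consists of the runs $j_0,\dots,j_1$ of $\omega$ and at most $\epsilon_NN$ further triangles, where $1\le j_0\le\epsilon_NN$ and $|j_1-N|\le\epsilon_NN$.

\begin{proposition}\label{prop:main}
With $\bP$-probability tending to $1$ as $N\to\infty$, every closed geodesic $\gamma$ that follows $\omega$ up to $N$ satisfies $\deg(\gamma)=\hW(\gamma)=M_N+O(1)$.
\end{proposition}

\begin{proof}
Fix $\epsilon>0$. We will discard events in $\Omega$ of total probability $O(\epsilon)+o(1)$, none of which depends on $\gamma$.

\smallskip
\noindent\emph{Step 1: the deepest excursion stands alone.}
By Lemma \ref{lem:frechet}, there is $\delta_0>0$ so that $2\delta_0N\le M_N\le N/\delta_0$ outside an event of probability $\epsilon$. For $\delta\le\delta_0$, \eqref{eq:tail} shows that the expected number of pairs $j\ne j'$ in $[1,N]$ with $w_j\ge2\delta_0N$ and $|w_j-w_{j'}|\le\delta N$ is $O(\delta/\delta_0^3)$. Fix $\delta$ so that this is less than $\epsilon$.

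With probability $1-O(\sqrt{\epsilon_N})$, every run with index within $2\epsilon_NN$ of $0$ or of $N$ has length at most $\sqrt{\epsilon_N}N$. We may therefore assume that $M_N=w_{j^*}$ for an index $j^*$ far from $j_0$ and $j_1$, and that
\begin{equation}\label{eq:gap}
w_j\le M_N-\delta N\qquad\text{for all other }j\in[j_0,j_1].
\end{equation}
Thus run $j^*$ realizes $W(\gamma)=M_N+O(1)$. Let it have length $a$ and turn about cusp $i$, and put $d=\hW(\gamma)$. By Lemma \ref{lem:clique}, it suffices to find a simple lift of $\gamma$ in a cover of degree $d$.

Delete from the cutting sequence of $\gamma$ all triangles of run $j^*$ except the first and the last. This leaves a finite path $\alpha$. It fits in the open partial cover formed by the triangles along one of its lifts to $\bH$, which is a single corridor.

\smallskip
\noindent\emph{Step 2: placing the ends of $\alpha$.}
Call a run \emph{$k$-symmetric} if the path of $k$ triangles after its extension is the reverse of the path of $k$ triangles before it. Given $\cF_j$, the event that run $j$ is $k$-symmetric confines the forward endpoint to an arc cut off by an edge $k+1$ triangles ahead. Such arcs shrink uniformly as $k\to\infty$. The expected number of $j\le N$ with $w_j\ge2\delta_0N$ is $O(1/\delta_0)$. So by \eqref{eq:product} we can fix $k$ such that run $j^*$ is $k$-symmetric with probability at most $\epsilon$ on the event of Step 1. By \eqref{eq:tail}, we may also assume that the $k+5$ runs on either side of run $j^*$ have length at most $\sqrt N$.

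Let $A$ be a lift of $\gamma$ realizing $W(\gamma)$ about $\infty$. By symmetry, assume that it runs from left to right. Index the triangles at $\infty$ so that the run occupies $0,\dots,a-1$. Then $A$ enters these triangles at index $-1$ and leaves at index $a$. Its translate $A+d$ enters at index $dq_i-1$. Since $d\ge W(\gamma)$, the geodesics $A$ and $A+d$ are disjoint, and $a\le dq_i-1$.

Let $Q_0\subset\bH$ be the union of the triangles with indices $a-1,\dots,dq_i$, the next $k$ triangles on $A$ after it leaves them, and the last $k$ triangles on $A+d$ before it enters them. It has $O(k)$ triangles. Lift the first $k+2$ triangles of $\alpha$ along $A$, and the last $k+2$ along $A+d$. These two paths fit in $Q_0$. This is clear if $a<dq_i-1$. If $a=dq_i-1$, the two paths separate within $k$ triangles because run $j^*$ is not $k$-symmetric.

Splice in $Q_0$. The two ends of $\alpha$ now lie on the two free sides which bound a fan of $dq_i-a+2$ corners. We will not alter $Q_0$ again.

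\smallskip
\noindent\emph{Step 3: bundling.}
Let $\theta>0$, to be chosen in Step 4. Call a run \emph{marginal} if its index is within $k+5$ of $j^*$, or within $4$ of $j_0$ or $j_1$. Marginal runs have total length $o(N)$. Take the bundles of Lemma \ref{lem:bundle}, and discard the $o(N)$ bundles that contain a marginal run or an index outside $[j_0,j_1]$. Splice the trimmed blocks of each remaining bundle into the union of triangles given by (ii). By Lemma \ref{lem:splice}, $\alpha$ fits in the result, and the result is open.

The common core of a bundle is a corridor, which we identify with the core of one chosen block. Say that a run \emph{survives} in either of two cases:
\begin{itemize}
\item it lies in the core of a chosen block, and is not among the first or last four runs of that core;
\item its index is in $[j_0,j_1]$, it lies in no remaining bundle, and it is not marginal.
\end{itemize}
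Each survivor lies in a corridor together with the four runs on either side of it. For large $N$ there are at most $\theta N+N/R+o(N)\le3\theta N$ survivors. At most $HN/K+o(N)\le2\theta N$ triangles belong to no survivor.

\smallskip
\noindent\emph{Step 4: nesting.}
Call run $j$ \emph{isolated} if $a_j>a_{j'}$ whenever $0<|j-j'|\le4$. Extensions of isolated survivors are corridors with no common triangle. Each is continued at both ends by a corridor which contains an inflection and meets no other such extension. So splicing them into the strings of Lemma \ref{lem:nest} preserves openness. Let $k_0$ be large and $\beta$ small, and sort the survivors into four classes.

(a) Those of length less than $k_0$ are left alone. They use at most $3k_0\theta N$ triangles.

(b) Those of length at least $k_0$ which are not isolated are left alone. By \eqref{eq:tail}, the expected total length of all such runs with index at most $2N$ is at most
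\[
CN\sum_{t\ge k_0}t\cdot t^{-2}\cdot t^{-1}=O(N/k_0).
\]

(c) Consider the isolated survivors with length in $[k_0,\beta N)$. Let $n(t)$ be the number of $j\in[1,2N]$ with $a_j=t$. By \eqref{eq:tail}, $\bE\,n(t)^2\le C(Nt^{-2}+N^2t^{-4})$. Let $n_l$ be the maximum of $n(t)$ over $2^l\le t<2^{l+1}$. Bounding $n_l^2$ by the sum of the $n(t)^2$ gives
\[
\bE\,n_l\le C\big(N^{1/2}2^{-l/2}+N2^{-3l/2}\big).
\]
Sort the runs in this dyadic range by cusp and by length modulo $q+1$, and then separate runs of equal length. This gives at most $p(q+1)n_l$ families to which Lemma \ref{lem:nest} applies. Splice each family into its string. The strings contain at most $C\sum_l2^ln_l$ triangles, where the sum is over the dyadic ranges meeting $[k_0,\beta N)$. This bound has expectation $O\big(N(\beta^{1/2}+k_0^{-1/2})\big)$.

(d) The remaining survivors are isolated and have length at least $\beta N$. By \eqref{eq:tail}, with probability tending to $1$ there are at most $\sqrt N$ runs this long with index at most $2N$, and their lengths differ pairwise by more than $q$. Splice these survivors into one string for each cusp. Apart from the triangles where an extension enters or leaves, these strings consist of at most $2\sqrt N$ corridors, each turning always to one side. By \eqref{eq:gap}, those about cusp $i'$ have total length at most $q_{i'}(M_N-\delta N)$.

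Given $\lambda>0$, choose $k_0$ and $\beta$, and then $\theta$, using Markov's inequality in (b) and (c). We can arrange that, outside an event of probability $\epsilon$, at most $\lambda N$ triangles lie outside the corridors in (d).

\smallskip
\noindent\emph{Step 5: closing up.}
Apply Lemma \ref{lem:share} with $M=M_N-\delta N$. Then $\alpha$ fits in an open partial cover $\Lambda\supset Q_0$ with
\[
\mult(\Lambda)+Cf(\Lambda)\le M_N-\delta N+C'\Big(\frac{N}{\delta_0r}+r\sqrt N+\lambda N\Big).
\]
Here $C$ is the constant of Lemma \ref{lem:complete}, and $C'$ depends only on $X$. If $r$ is a large fixed prime and $\lambda$ is small, the right side is less than $d=M_N+O(1)$ for large $N$. So $\Lambda$ extends to a cover of degree $d$ with a single cusp over $i$.

That cusp has $dq_i$ corners. The fan in $Q_0$ between the ends of $\alpha$ takes up $dq_i-a+2$ of them. The other $a-2$ corners lead from the end of $\alpha$ back to its beginning, and they spell exactly the part of run $j^*$ deleted in Step 1.

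The first and last triangles of $\alpha$ meet no other part of $\alpha$. So we can slide its two ends toward the cusp, onto a horocycle so short that it misses the rest of $\alpha$. Join the ends along this horocycle through those $a-2$ corners. The result is a simple closed curve whose projection has the cutting sequence of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Let $\omega$ be the first inflection of the random geodesic. Its law is absolutely continuous with respect to $\bP$. Put $N=\lfloor T/\tau\rfloor$. By the ergodic theorem, the segment of length $T$ almost surely contains $N+o(N)$ complete runs.

The cutting sequence of $\gamma_T$ is obtained by adding the return path to that of the segment and cancelling backtracks. Both end vectors have law $\bP_X$, so the number of triangles on the return path is bounded in probability. A long cancellation would require a long subpath near the start of the segment to be the reverse of one near its end. By mixing, the two end vectors are asymptotically independent, and any given long path has uniformly small probability. So the number of cancelled triangles is bounded in probability. By stationarity, so is the total length of the runs they meet and of the two incomplete runs at the ends.

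Hence, for a suitable sequence $\epsilon_N$, the curve $\gamma_T$ follows $\omega$ up to $N$ with probability tending to $1$. Proposition \ref{prop:main} gives $\deg(\gamma_T)=\hW(\gamma_T)=M_N+O(1)$, and Lemma \ref{lem:frechet} gives the limit law.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
By the prime geodesic theorem \cite{Iwa}, $\#\mathcal G_L$ has order $e^L/L$. So it suffices to show that only $o(e^T/T)$ oriented primitive closed geodesics with length in $(T-1,T]$ violate the formula.

Let $\gamma$ be a geodesic in this length range, with $j$ runs. Each of its $j$ inflections determines a \emph{cylinder}: the set of $\omega$ whose first $j$ runs are those of $\gamma$, read from that inflection. The cylinder has the form $I^-\times gI^+$, where $g\in\Gamma$ represents $\gamma$ and has its axis in the box $I^-\times I^+$. As $g$ moves a basepoint by $T+O(1)$, the cylinder has measure at least $ce^{-T}$.

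Let $t_j(\omega)$ be the time taken by the first $j$ runs. The geodesics in a box cross its edge within a compact interval. Therefore $c\le t_j-t_{j-1}\le2\log a_j+C$, and $t_j=T+O(1)$ on the cylinder. Since $\omega$ and $j$ determine $\gamma$ and the inflection, each $\omega$ lies in $O(1)$ of these cylinders.

By \eqref{eq:tail}, $\bE\,e^{t_j/4}\le C^j$. So for a small constant $c_0>0$, the cylinders with $j\le c_0T$ lie in a set of measure $O(e^{-T/8})$. Thus only $O(e^{7T/8})$ of our geodesics have at most $c_0T$ runs.

Put $N=\lfloor T/\tau\rfloor$. By the ergodic theorem we can choose $\epsilon_N$ so that, outside a set of measure $o(1)$, every $j$ with $t_j=T+O(1)$ satisfies $|j-N|\le\epsilon_NN$. By Proposition \ref{prop:main}, the cylinders of all geodesics that violate the formula lie in a set of measure $o(1)$. So there are $o(e^T)$ such cylinders. Each of the remaining geodesics has more than $c_0T$ cylinders, and the theorem follows.
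\end{proof}

\section{Lifting degree on closed surfaces}\label{sec:closed}

Now let $X$ be closed. The length functions of two hyperbolic metrics are comparable on all currents, and cliques do not depend on the metric. So in proving Theorem \ref{thm:closed} we may give $X$ its standard metric.

\subsection{The upper bound}

Let $\gamma$ be primitive, of length $L$. The unit vectors tangent to $\gamma$ in either direction form two circles of length $L$ in $T^1X$.

Consider two geodesics of $\bH$ at distance $\delta\in(0,1]$, each oriented so that the other is on its left. Put $\rho=\log\coth(\delta/4)$, and call it the \emph{radius} of the pair. The \emph{shadow} on either geodesic consists of its tangent vectors within distance $\rho$ of the common perpendicular. It lies over the closure of the orthogonal projection of the half-plane of points nearer to the other geodesic.

Points on the two geodesics at distance $t$ from the common perpendicular, on the same side of it, are at a distance $x$ given by $\sinh(x/2)=\sinh(\delta/2)\cosh t$. Since $\cosh\rho=\coth(\delta/2)$, we get two facts. Corresponding ends of the two shadows are less than $2$ apart. And for $t\le\rho$, one tangent vector is within $O(e^{t-\rho})$ of the flip of the other.

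A \emph{bridge} is a $\Gamma$-orbit of such a pair of lifts of $\gamma$. There are finitely many. A \emph{packing} is a set of bridges whose shadows project to pairwise disjoint embedded arcs in the two circles.

\begin{lemma}\label{lem:packing}
If a packing has $k$ bridges and leaves length $U$ uncovered, then $\deg(\gamma)\le C(k+U)$.
\end{lemma}

\begin{proof}
Work in the annular cover corresponding to $\gamma$. Each of the $2k$ shadows has a half-plane lying over it on its left. These half-planes are embedded and at positive distance from one another. Remove them. For each bridge, an element of $\Gamma$ identifies the two resulting boundary lines, taking the removed side of one to the retained side of the other. Gluing by these elements gives a complete hyperbolic surface locally isometric to $X$, hence a cover of $X$. It contains $\gamma$ as a simple closed geodesic.

This cover retracts to the union of $\gamma$ and the $k$ common perpendiculars, so its convex core has area $2\pi k$. The boundary of the core is homotopic to the multicurve made of the uncovered arcs and $2k$ segments joining corresponding ends of shadows. So it has length at most $U+4k$. Now apply Theorem \ref{thm:patel}.
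\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}(1)]
Write $L_n=\ell(\gamma_n)$, and pass to a subsequence along which $\deg(\gamma_n)/L_n$ converges to its upper limit. Let $m$ and $\cN$ be as in Section \ref{subsec:currents}, and write $|\nu|$ for the total mass of a measure. We give the two circles over $\gamma_n$ arclength divided by $2L_n$. These measures converge to $m$.

Consider all ways of choosing a further subsequence, and packings with $o(L_n)$ bridges, so that the measures on the uncovered sets converge to some $\nu$. By a diagonal argument, one choice minimizes $|\nu|$. Fix it. Clearly $\nu\le m$. Also $\nu$ is flip-invariant. Indeed, if $\psi$ is $1$-Lipschitz, the arclength integrals of $\psi$ and $\psi\circ\iota$ over the two shadows of a bridge differ by $O(1)$.

We claim that $\kappa:=\nu(T^1X\setminus\cN)$ is zero. The claim gives $|\nu|\le m(\cN)=\ell(\mu^\times)$, and then Lemma \ref{lem:packing} finishes the proof. Suppose instead that $\kappa>0$.

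For large $s<s'\le\infty$, call $v,w\in T^1X$ an \emph{$(s,s')$-pair} if they have lifts lying in the interiors of the two shadows of a pair of geodesics with radius in $(s,s')$. This is an open condition.

Fix $s<s'<\infty$. Go through the bridges of $\gamma_n$ with radius in $(s,s')$ in order of decreasing radius, and add each to the packing if the result is still a packing. This adds at most $L_n/2s$ new bridges. Let $F_n$ be the set of vectors which are farther than $2s'$ along $\gamma_n$ from all old shadows, and which lie outside the concentric triples of all new shadows. Along a subsequence, the measures on $F_n$ converge to some $\nu_{s'}\le\nu$. There are $o(L_n)$ old shadows, so
\begin{equation}\label{eq:vitali}
\text{the new shadows have measure at least }\tfrac13|\nu-\nu_{s'}|-o(1).
\end{equation}

The support of $\nu_{s'}$ contains no $(s,s')$-pair. Otherwise, for large $n$, $F_n$ would contain such a pair $v,w$. We can take them more than $4s'$ apart along $\gamma_n$, since each can be chosen from a set of length comparable to $L_n$. They determine a bridge whose shadows are embedded and miss each other and the old shadows. That bridge was not added, so one of its shadows meets a new shadow of at least the same radius. Then $v$ or $w$ lies in the triple of that new shadow, a contradiction.

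Let $\nu'\le\nu$ be a limit point of the $\nu_{s'}$ as $s'\to\infty$. Its support contains no $(s,\infty)$-pair. Let $\nu''$ be the minimum of the measures $\nu'$ and $\iota_*\nu'$, which is flip-invariant.

Suppose two sufficiently close vectors span ultraparallel geodesics. Then the radius of the pair exceeds $s$. The vectors are also within distance less than $\rho$ of the common perpendicular, because a point at distance $t\ge\rho$ from it is at distance $\sinh^{-1}(\sinh\delta\cosh t)\ge\sinh^{-1}2$ from the other geodesic. So flipping one of the two vectors produces an $(s,\infty)$-pair. It follows that Lemma \ref{lem:support} applies to $\nu''$, and
\[
\kappa\le|\nu-\nu''|\le2|\nu-\nu'| .
\]

Thus $|\nu-\nu_{s'}|\ge\kappa/3$ for some $s'$. By \eqref{eq:vitali}, for every large $s$ we can add at most $L_n/2s$ bridges along a subsequence and reduce the uncovered measure by $\kappa/9-o(1)$. Letting $s\to\infty$ along a diagonal subsequence contradicts the minimality of $|\nu|$.
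\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:entropy}]
Distinct members of a clique have distinct endpoints. By Fubini's theorem, a clique is therefore null for any product of non-atomic measures. For the same reason, $\cN$ meets each unstable horocycle in a countable set. An ergodic measure giving mass to $\cN$ thus has atomic conditional measures on unstable horocycles, and so has zero entropy \cite{LY}. In both cases $\mu^\times=0$.
\end{proof}

\subsection{The lower bound}

A typical geodesic for $\mu$ has many translates in a clique of positive mass. We must close it up without uncrossing them.

\begin{proof}[Proof of Theorem \ref{thm:closed}(2)]
There is a compact clique $E$ of positive mass whose members join two disjoint closed arcs $I$ and $J$. Orient them from $I$ to $J$. They all pass within some distance $r$ of a basepoint $o$. For a flow-invariant measure $m'$, let $\widehat m'$ be the corresponding measure on oriented geodesics, and put $\kappa=\widehat m(E)>0$.

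By the ergodic decomposition, $m$ is a limit of finite convex combinations $\sum\lambda_im_i$ of distinct ergodic measures with $\lambda_i>0$ and $\sum\lambda_i\widehat m_i(E)\ge\kappa/2$. Fix one such combination; constants may now depend on it and on $E$. We will find closed geodesics of length $12T+O(1)$, with distribution converging to $\sum\lambda_im_i$ as $T\to\infty$, and with at least $(\kappa-o(1))T$ pairwise crossing lifts. Passing to primitive roots changes neither the lifts nor the distribution. So Lemma \ref{lem:clique} and a diagonal argument will finish the proof.

Choose a unit speed geodesic $l_i$ in $\bH$ which is typical for $m_i$ in both time directions. If $gl_i\in E$, let $t(g)$ be the time at which $gl_i$ is closest to $o$. Put
\[
G_i=\{g\in\Gamma:\ gl_i\in E,\ |t(g)|\le\lambda_iT\}.
\]
By the ergodic theorem, $\#G_i=(2\lambda_i\widehat m_i(E)+o(1))T$. Let $U_i^\pm$ be the arcs of ideal points whose projections to $l_i$ have time $t$ with $\pm t\ge6\lambda_iT$. Call an ideal point \emph{forbidden} for $l_i$ if it is fixed by $g^{-1}h$ for some distinct $g,h\in G_i$.

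\smallskip
\noindent\emph{Claim. For large $T$, each of $U_i^\pm$ contains at most one forbidden point.}

Suppose that $\zeta\ne\zeta'$ in $U_i^+$ are fixed by such elements $f$ and $f'$. The element $f=g^{-1}h$ moves $l_i(t(h))$ by at most $2\lambda_iT+2r$, and its displacement does not increase along the ray from this point to $\zeta$. So $f$ moves $z=l_i(\lambda_iT)$ by at most $2\lambda_iT+O(1)$, and so does $f'$.

Use upper half-plane coordinates in which $z=\sqrt{-1}$ and $l_i$ ends at $0$. Then $|\zeta|,|\zeta'|\le e^{-5\lambda_iT}$, and the matrices satisfy $\|f\|^2,\|f'\|^2=O(e^{2\lambda_iT})$. Translate so that $\zeta=0$. Now $f$ is lower triangular, and the upper right entry of $f'$ is $O(e^{-5\lambda_iT}\|f'\|)$. The quantity $\tr[f,f']-2$ is quadratic in the entries of each matrix and vanishes with that entry. Hence
\[
|\tr[f,f']-2|=O\big(e^{-5\lambda_iT}\|f\|^2\|f'\|^2\big)=O(e^{-\lambda_iT}).
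\]
Since $X$ is closed, $f$ and $f'$ commute for large $T$. Their common axis joins $\zeta$ to $\zeta'$, so it is at distance at least $5\lambda_iT$ from $z$. Then $f$ moves $z$ by at least $10\lambda_iT-O(1)$, a contradiction. The argument for $U_i^-$ is the same, and the claim follows.

\smallskip
An endpoint of $l_i$ divides $U_i^\pm$ in two. Choose an open half $V_i^\pm$ containing no forbidden point. If $l_i$ is periodic and $G_i\neq\emptyset$, the forbidden points are the endpoints of $l_i$ themselves, and we choose both halves on the same side of $l_i$. Let $l_i'$ be any geodesic from $V_i^-$ to $V_i^+$. We check that all the geodesics $gl_i'$, for $g\in G_i$ and all $i$, cross pairwise. Note that $gU_i^\pm$ has visual size $O(e^{-5\lambda_iT})$ from $o$.

\begin{itemize}
\item Suppose $g,h\in G_i$ and $gl_i\ne hl_i$. These geodesics lie in $E$, so they cross. Slide the endpoints of $l_i$ to those of $l_i'$ through $V_i^\pm$. The translated endpoints stay near $I$ and $J$, and they could collide only at a forbidden point. So the crossing persists.
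\item Suppose $g\ne h$ in $G_i$ and $gl_i=hl_i$. Then $g^{-1}h$ translates along $l_i$ by at most $2\lambda_iT+2r$. The geodesic $l_i'$ lies on one side of $l_i$ and has a projection of length at least $12\lambda_iT$. So it crosses its translate.
\item Suppose $g\in G_i$ and $h\in G_j$ with $i\ne j$, and let $\lambda$ be the least of the weights. For large $T$, corresponding endpoints of $gl_i$ and $hl_j$ are at visual distance at least $e^{-\lambda T}$. Otherwise $l_i$ and $l_j$ would have segments of length $\lambda T$, within the time interval $[-2T,2T]$, with asymptotically equal distributions. This is impossible since $m_i\ne m_j$. So moving the endpoints by $O(e^{-5\lambda T})$ preserves the crossing.
\end{itemize}

Finally, take the geodesic from $V_i^-$ to $V_i^+$ whose endpoints project to the times $\pm(6\lambda_iT+1)$, and its central segment of length $12\lambda_iT+C_0$, for a large constant $C_0$. By the specification property \cite{Bow}, one closed geodesic follows all these segments in turn, within any prescribed distance and with bounded gaps. For each $i$ it then has a lift from $V_i^-$ to $V_i^+$. Its length is $12T+O(1)$, and its distribution tends to $\sum\lambda_im_i$, as required.
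\end{proof}

We end with curves whose degree is as large as their word length allows.

\begin{example}\label{ex:sturm}
View a pair of pants as a thickened rose with petals $a$ and $b$, whose half-edges have the cyclic order $a_{\rm in},a_{\rm out},b_{\rm out},b_{\rm in}$. Let $r,s\ge1$ be coprime and put $n=r+s$. Label $x\in\{0,\dots,n-1\}$ by $a$ if $x<r$ and by $b$ otherwise. Reading the labels along the orbit of $x\mapsto x+s \pmod n$ gives a \emph{Christoffel word} $\gamma$ of length $n$.

If $x<y$, then at the first place where their futures differ, $x$ reads $a$ and $y$ reads $b$. At the first place where their pasts differ, $x$ reads $b$ and $y$ reads $a$; this reversal is familiar from \cite{MRS}. In our ribbon structure, $a$ lies to the same side of $b$ both on arrival and on departure. So the $n$ lifts of $\gamma$ through a vertex of the universal cover cross pairwise.

Hence $\deg(\gamma)\ge n$ in any surface containing this pair of pants as an essential subsurface. On the pair of pants itself equality holds, since the $n$-cycle labelled by $\gamma$ completes to a cover of degree $n$.

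The case $r=1$ gives Gaster's curves $ab^{n-1}$. When $r$ and $s$ are consecutive Fibonacci numbers, the word contains no fourth power \cite{Kar}. More generally, if $r/n$ tends to an irrational number, the curves equidistribute to a Sturmian current. It has no atoms, and $\mu^\times\ne0$ by Theorem \ref{thm:closed}.
\end{example}

\end{document}
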